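# Stability analysis of discrete Radon transforms with incomplete data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tomography with incomplete data is severely ill-posed or not uniquely solvable. This paper shows that its piecewise polynomial discretizations are nevertheless only polynomially ill-conditioned. If a linear operator detects singularities in just one direction at each point, then it is injective on every shape-regular finite element space, and the norm of its inverse is bounded by a negative power of the mesh width. This holds in any dimension and covers limited-angle, interior and conebeam tomography. In the plane, exact orders are obtained for fully discrete transforms. The norm of the pixel-driven pseudoinverse is determined in an overdetermined and in an underdetermined regime. In particular, with a fixed oversampling factor, the pixel-driven matrix for $N\times N$ pixels has condition number of order $N^{1/2}$, however small the angular range. For the ray-driven matrix, the optimal universal exponent is $5/2$. Convergence of regularization by discretization is derived as a consequence.

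## 1. Introduction

Algebraic and variational methods in tomography replace the Radon transform $\mathcal R$ by a matrix acting on pixel values. To justify this, one needs to know that the matrix approximates $\mathcal R$, and one needs to know how strongly its inversion amplifies errors. The first question was studied by Bredies and Huber [2], who proved operator norm convergence of pixel-driven Radon and fanbeam transforms, including limited-angle versions. Huber [8] later proved strong convergence results for ray-driven and pixel-driven methods. The second question is raised in [2, Remark 2.11], which names an estimate for the discrete pseudoinverse as a missing ingredient for regularization by discretization.

For complete, continuously sampled data, such estimates follow from the Sobolev stability of $\mathcal R$ and inverse inequalities [15]. For fully discrete transforms, the evidence known to us is numerical. Jørgensen, Sidky and Pan [10] observed condition numbers growing like $\sqrt N$ for complete fanbeam data, and limited angular ranges were examined in [19].

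For incomplete data, the continuous theory suggests much worse behavior. Only singularities conormal to measured lines are visible [17]. The limited-angle transform has exponentially small singular values [4, 14], and the interior problem has a kernel [15]. Restricting an injective problem to piecewise constant unknowns typically restores Lipschitz stability, but in the model case of impedance tomography [1], the constant grows exponentially with the resolution [18]. For piecewise constant functions, Ilmavirta, Lehtonen and Salo [9] proved injectivity of the geodesic ray transform by stripping off corners. Lebovici [11] quantified that procedure for a known tiling. We are not aware of a bound for incomplete data that is polynomial in the resolution.

This paper proves such bounds. One visible direction at each point implies
$$\|u\|_{L^2}\le Ch^{-\gamma'}\|Tu\|$$
for all finite element functions $u$ on shape-regular meshes with minimal diameter $h$ (Theorem 2.6, Corollary 2.7). The operator $T$ need not be injective on $L^2$, and no analyticity is assumed. For unknown polyhedral partitions, the same theorem gives Hölder stability with an exponent independent of the number of pieces.

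For the pixel-driven Radon and fanbeam matrices $\mathbf R$ of [2], with pixel, detector and angular widths $\delta_x$, $\delta_s$ and $\delta_\varphi\lesssim\delta_s$, we find the exact orders
$$\|\mathbf R^\dagger\|\asymp\frac{\delta_s^{1/2}}{\delta_x}\quad\text{if }\delta_s\le c_0\delta_x,\qquad \|\mathbf R^\dagger\|\asymp\frac1{\delta_s^{1/2}\delta_\varphi^2}\quad\text{if }\delta_x\le c_0\delta_\varphi$$
(Theorem 3.8). The first formula only requires that each point lies on a line of the open measured set. The second requires that each measured line enters the image domain and is measured once.

Two earlier ideas are used. Section 2 splits Fourier transforms of polytopes into vertex contributions, following Brion [3], and combines this with Turán's lemma. Section 3 estimates sums of functions with kinks along curves. For straight kinks, these are shallow ReLU networks. Gram matrix bounds for them were obtained in [12] on spheres, and in [13], together with inverse estimates and norm discretization, on bounded domains. We need curved kinks and hat profiles and give a full proof, but claim no novelty for the straight case of Section 3.2.

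The remainder is structured as follows. Section 2 proves the general stability theorem. Section 3 treats the fully discrete transforms in the plane, and Section 4 applies the results to regularization by discretization. Section 5 discusses limitations and open questions.

## 2. Stability on piecewise polynomial spaces

### 2.1. Definition and notation

Let $K\subset\mathbb R^d$ be compact, $Y$ a normed space and $T\colon L^2(K)\to Y$ linear. Functions are extended by zero, unmarked norms of functions are $L^2$ norms, and $\hat f$ is the unitary Fourier transform. Generic positive constants are denoted by $c$ and $C$. For a cone $\Gamma$, put $\Gamma_\lambda=\{\xi\in\Gamma:\lambda<|\xi|<2\lambda\}$.

**Definition 2.1.** A point $x_0\in K$ is *visible of order* $a\ge0$ if there are $\chi\in C_c^\infty(\mathbb R^d)$ with $\chi=1$ near $x_0$ and a non-empty open cone $\Gamma$ such that
$$\|\widehat{\chi f}\|_{L^2(\Gamma_\lambda)}\le C\lambda^a\|Tf\|+C_M\lambda^{-M}\|f\|\tag{2.1}$$
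for all $M\in\mathbb N$, $\lambda\ge1$ and $f\in L^2(K)$.

The cone may be arbitrarily narrow. The next lemma is a quantitative form of well-known results on visible singularities [5, 17].

**Lemma 2.2.** *Let $y$ be a smooth curve in $\mathbb R^d\setminus K$ and let $Tf(\alpha,\theta)=\int_0^\infty f(y(\alpha)+t\theta)\,dt$ be measured in $L^2(\mathcal O)$, where $\mathcal O\subset\mathbb R\times S^{d-1}$ is bounded and open. If $x_0$ lies on a ray $(\alpha_0,\theta_0)\in\mathcal O$ with $\dot y(\alpha_0)\notin\mathbb R\theta_0$, then $x_0$ is visible of order $\frac12$. The same holds for the planar Radon transform on any open set of lines containing a line through $x_0$.*

*Proof.* Write $x=(x',x_d)$ with $\theta_0=e_d$ and parametrize nearby directions by their slope $s\in\mathbb R^{d-1}$. Locally, $T$ is an elliptic Fourier integral operator of order $-\frac12$ with phase $\sigma\cdot(s-\tau(x,\alpha))$, where $\tau=(x'-y')/(x_d-y_d)$. The data covector belonging to $(x,\alpha,\sigma)$ is $(\tau,\alpha;\sigma,\eta)$ with
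$$\eta=\frac{\sigma\cdot(\dot y'-\dot y_d\tau)}{x_d-y_d}.$$
Take $x=x_0$, $\alpha=\alpha_0$ and $\sigma$ with $\sigma\cdot\dot y'(\alpha_0)\ne0$. In a small conic neighborhood of the resulting covector, $x$ is a uniquely determined smooth function of the covector. Over this neighborhood, the canonical relation is therefore a canonical graph.

Let $A$ be a pseudodifferential cutoff to this neighborhood, elliptic at the chosen covector, with kernel compactly supported in $\mathcal O\times\mathcal O$. By the calculus for canonical graphs [7, Section 25.3], $(AT)^*$ maps $L^2$ to $H^{1/2}$, and $(AT)^*AT$ is pseudodifferential of order $-1$ and elliptic at some $(x_0,\xi_0)$. A microlocal parametrix $B$ of order $1$ [6, Section 18.1] gives
$$\psi(D)\chi=B(AT)^*AT+S,$$
where $\psi=1$ for $|\xi|\ge1$ in a cone around $\xi_0$ and $S$ is smoothing. Since $B(AT)^*A$ maps $L^2(\mathcal O)$ to $H^{-1/2}$, (2.1) follows.

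For the Radon transform, parametrize the lines near the given one by sources on a distant transversal segment. ∎

**Definition 2.3.** The set $\mathcal P(h,D,k)$ consists of all finite sums $u=\sum_Sp_S1_S$, where the $S\subset K$ are closed $d$-simplices, the $p_S$ are polynomials of degree at most $k$, and every ball of radius $h$ meets at most $D$ of the simplices.

The simplices may overlap or be arbitrarily thin, and their vertices may be arbitrarily close.

### 2.2. Stability analysis

The strategy is to read off the vertex contributions to $\hat u$ in the visible cone and to extrapolate them to all other directions. Extrapolating the whole sum would cost a factor exponential in the number of vertices. We therefore extrapolate clusters of boundedly many vertices separately.

**Lemma 2.4.** *For a simplex $S$, let $Q_S(\partial)=\prod_e(e\cdot\nabla)^{k+1}$, where $e$ runs over unit vectors along the edges of $S$. Then $\mu_S=Q_S(\partial)(p_S1_S)$ is supported in the vertices of $S$.*

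*Proof.* Any other point of $S$ lies in the relative interior of a face of positive dimension. Near that point, $1_S$ is invariant along an edge direction $e$ of this face, so $(e\cdot\nabla)^{k+1}(p_S1_S)=0$ there. ∎

**Lemma 2.5.** *Let $E(\xi)=\sum_{j=1}^{n_0}P_j(\xi)e^{-iv_j\cdot\xi}$ with $v_j\in\mathbb R^d$ and polynomials $P_j$ of degree at most $n$. For every ball $B\subset B(0,2)$ and $\lambda>0$,*
$$\sup_{|\xi|\le\lambda}|E(\xi)|\le C\sup_{\lambda B}|E|,$$
*where $C$ depends only on $n_0$, $n$ and the radius of $B$.*

*Proof.* Turán's lemma [16] states that $p(t)=\sum_{j=1}^mz_je^{i\omega_jt}$ with real $\omega_j$ satisfies
$$\sup_I|p|\le(C|I|/|J|)^{m-1}\sup_J|p|$$
for intervals $J\subset I$, with an absolute constant $C$. Passing to limits of difference quotients in the $\omega_j$ allows polynomial coefficients, with $m=n_0(n+1)$. Apply this on the segment from $\xi$ to the center of $\lambda B$. ∎

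**Theorem 2.6.** *Let every point of $K$ be visible of order $a$. For all $D,k$ there are $C$, $\lambda_0$ and $\gamma=\gamma(a,d,D,k)$ such that*
$$\|u\|\le C\lambda^\gamma\|Tu\|+2\|\hat u\|_{L^2(|\xi|>\lambda)}\tag{2.2}$$
*for all $h>0$, $u\in\mathcal P(h,D,k)$ and $\lambda\ge\max(\lambda_0,h^{-2})$.*

*Proof.* The class grows as $h$ decreases, so we may assume $h=\lambda^{-1/2}$. By compactness, finitely many pairs $(\chi,\Gamma)$ suffice in Definition 2.1. For $\lambda_0$ large, each ball $B(v,h)$ with $v\in K$ lies in one of the sets $\{\chi=1\}$. There are at most $Ch^{-d}=C\lambda^{d/2}$ simplices.

*Clusters.* A ball of radius $h$ contains at most $n_0=(d+1)D$ vertices. Join two vertices if their distance is at most $r=h/(4n_0)$, and call the connected components clusters. A connected set of $n_0+1$ vertices would have diameter at most $h/4$, which is impossible. Hence each cluster $\mathcal C$ has at most $n_0$ points and diameter at most $h/4$.

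Fix $v\in\mathcal C$. Choose $\beta\in C_c^\infty(B(v,h))$ equal to $1$ near $\mathcal C$ and to $0$ near all other vertices, with $|\partial^\alpha\beta|\le C_\alpha h^{-|\alpha|}$. Let $Q_{\mathcal C}$ be the product of the $Q_S$ over the simplices meeting $B(v,h)$. Its degree is at most $n=D(k+1)\binom{d+1}2$.

Let $E_{\mathcal C}$ be the Fourier transform of $\beta\,Q_{\mathcal C}(\partial)u$, and let $\mu_{S,\mathcal C}$ be the part of $\mu_S$ supported in $\mathcal C$. By Lemma 2.4,
$$\beta\,Q_{\mathcal C}(\partial)u=\sum_{S\cap B(v,h)\neq\emptyset}(Q_{\mathcal C}/Q_S)(\partial)\,\mu_{S,\mathcal C}.$$
This is a distribution of order at most $n$ supported in $\mathcal C$, so $E_{\mathcal C}$ has the form required in Lemma 2.5. Dividing by $Q_{\mathcal C}(i\xi)$ and summing over the clusters gives
$$\hat u(\xi)=\sum_S\frac{\hat\mu_S(\xi)}{Q_S(i\xi)}=\sum_{\mathcal C}\frac{E_{\mathcal C}(\xi)}{Q_{\mathcal C}(i\xi)}\qquad\text{for a.e. }\xi.\tag{2.3}$$

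*One cluster.* Take $(\chi,\Gamma)$ with $\chi=1$ on $B(v,h)$, and a fixed closed ball $B\subset\Gamma_1$. Then
$$E_{\mathcal C}(\xi)=(2\pi)^{-d/2}\int\hat\beta(\xi-\zeta)\,Q_{\mathcal C}(i\zeta)\,\widehat{\chi u}(\zeta)\,d\zeta.\tag{2.4}$$
Let $\xi\in\lambda B$. By the Cauchy–Schwarz inequality, the integral over $\Gamma_\lambda$ is at most $C\lambda^n\|\widehat{\chi u}\|_{L^2(\Gamma_\lambda)}$. For $\zeta\notin\Gamma_\lambda$ we have $|\xi-\zeta|\ge c\lambda$. Consequently, $|Q_{\mathcal C}(i\zeta)|\le C|\xi-\zeta|^n$ and, for every $L$,
$$|\hat\beta(\xi-\zeta)|\le C_L(h|\xi-\zeta|)^{-L}\le C_L'|\xi-\zeta|^{-L/2}.$$
This part of the integral is thus at most $C_M\lambda^{-M}\|u\|$. With (2.1) and Lemma 2.5, we obtain
$$\sup_{|\xi|\le\lambda}|E_{\mathcal C}(\xi)|\le C\lambda^{n+a}\|Tu\|+C_M\lambda^{-M}\|u\|\qquad\text{for all }M.\tag{2.5}$$

*Summation.* Let $\mathcal N$ be the set of all $|\xi|\le\lambda$ with $|e\cdot\xi|<\lambda^{-2d}$ for some edge direction $e$. Its measure is at most $C\lambda^{d/2}\lambda^{d-1}\lambda^{-2d}\le C/\lambda$. Since $|\hat u|\le C\|u\|$, it follows that $\|\hat u\|_{L^2(\mathcal N)}\le C\lambda^{-1/2}\|u\|$.

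On the rest of the ball, $|Q_{\mathcal C}(i\xi)|\ge\lambda^{-2dn}$. Put $\gamma=a+d+(2d+1)n$ and take $M$ large. Then (2.3) and (2.5) yield
$$\|\hat u\|_{L^2(|\xi|\le\lambda)}\le C\lambda^\gamma\|Tu\|+C\lambda^{-1/2}\|u\|.$$
For large $\lambda_0$, Plancherel's theorem gives (2.2). ∎

**Corollary 2.7.** *Under the assumption of Theorem 2.6, let $h\le1$. Consider simplices in $K$ with disjoint interiors, diameters at least $h$, and ratios of diameter to inradius at most $\varrho$. Every $u=\sum_Sp_S1_S$ with $\deg p_S\le k$ satisfies*
$$\|u\|\le Ch^{-\gamma'}\|Tu\|,$$
*where $C$ is independent of the mesh and $\gamma'$ depends only on $a,d,k,\varrho$.*

*Proof.* A simplex meeting $B(x,h)$ contains a homothetic copy of itself of diameter $h$ inside $B(x,2h)$. Comparing volumes shows that $u\in\mathcal P(h,D,k)$ with $D=D(d,\varrho)$.

For $|y|\le h$, scaling to a reference simplex gives
$$\|(p_S1_S)(\cdot+y)-p_S1_S\|^2\le C(|y|/h)\|p_S1_S\|^2.$$
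At almost every point, at most two of these differences are non-zero, so $u$ satisfies the same estimate. Averaging over $|y|\le1/\lambda$ and using Plancherel's theorem gives $\|\hat u\|^2_{L^2(|\xi|>\lambda)}\le C(\lambda h)^{-1}\|u\|^2$. Take $\lambda$ to be a large multiple of $h^{-2}$ in (2.2) and absorb the last term. ∎

The partition need not be known if one accepts Hölder stability.

**Corollary 2.8.** *Under the assumption of Theorem 2.6, let $u_1,u_2\in\mathcal P(h,D,k)$ with $h\le1$, and let $\|u_1-u_2\|_{H^s}\le E$ for some $s>0$. With $\varepsilon=\|Tu_1-Tu_2\|$ and $\gamma=\gamma(a,d,2D,k)$,*
$$\|u_1-u_2\|\le C\bigl(h^{-2\gamma}\varepsilon+E^{\gamma/(\gamma+s)}\varepsilon^{s/(\gamma+s)}\bigr).$$

*Proof.* The difference lies in $\mathcal P(h,2D,k)$, and the last term in (2.2) is at most $2E\lambda^{-s}$. Choose $\lambda=\max(\lambda_0,h^{-2},(E/\varepsilon)^{1/(\gamma+s)})$, or let $\lambda\to\infty$ if $\varepsilon=0$. ∎

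On Cartesian grids, periodicity replaces Turán's lemma and gives a much smaller exponent. A compactly supported $u$ that is constant on the cells of a grid of width $h$ satisfies
$$\partial_1\cdots\partial_du=\sum_vz_v\delta_v,\qquad u(x)=\sum_{v\le x}z_v,\tag{2.6}$$
where $v$ runs over the grid vertices and $\le$ is meant componentwise. We write $z(u)=(z_v)_v$ and denote its Euclidean norm by $|z(u)|$. For support in a fixed bounded set, $\|u\|_\infty\le Ch^{-d/2}|z(u)|$.

**Proposition 2.9.** *Under the assumption of Theorem 2.6, such functions $u\in L^2(K)$ satisfy $\|u\|_\infty\le Ch^{-a-d}\|Tu\|$ for small $h$.*

*Proof.* Choose finitely many $\beta\in C_c^\infty$ with $\sum\beta^2\ge1$ on $K$, each supported in the interior of a set $\{\chi=1\}$. Let $E$ be the Fourier transform of $\beta\,\partial_1\cdots\partial_du$. If $\lambda$ is a large multiple of $1/h$, then $\lambda B$ contains a cube of side $2\pi/h$. Parseval's identity on this cube gives $\sum_v|\beta(v)z_v|^2\le h^d\|E\|^2_{L^2(\lambda B)}$.

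Split the convolution as in (2.4), using Young's inequality on $\Gamma_\lambda$. This gives $\|E\|_{L^2(\lambda B)}\le C\lambda^{d+a}\|Tu\|+C\lambda^{-1}\|u\|$. Hence $\|u\|_\infty\le Ch^{-a-d}\|Tu\|+Ch\|u\|_\infty$, and the last term can be absorbed. ∎

**Remark 2.10.** For conebeam data in $\mathbb R^3$ as in Lemma 2.2, the exponent is $7/2$. This includes circular orbits and arbitrarily short arcs.

Visibility cannot simply be dropped. Suppose that $\|Tf\|\le C_M\|f\|_{H^{-M}}$ for all $M$ and all $f$ supported in some ball in $K$. The $M$-th finite difference $u$ of the indicator of a voxel in this ball then satisfies $\|Tu\|\le C_Mh^M\|u\|$, so no polynomial bound holds.

## 3. The discrete Radon and fanbeam transforms

We now discretize the data as well. The aim is to obtain exact orders, already with a number of measurements proportional to the number of pixels.

### 3.1. Definition and notation

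Let $\Omega\subset\mathbb R^2$ be bounded, open and non-empty, with boundary of measure zero. Put $\vartheta=(\cos\varphi,\sin\varphi)$ and $\vartheta^\perp=(-\sin\varphi,\cos\varphi)$. The parallel and fanbeam geometries are described by a detector offset $\tau(x,\varphi)$ and a weight $m(x,\varphi)$, namely
$$\tau=x\cdot\vartheta,\quad m=1\qquad\text{and}\qquad\tau=\frac{R\,x\cdot\vartheta}{x\cdot\vartheta^\perp+R_E},\quad m=\frac1{x\cdot\vartheta^\perp+R_E},$$
respectively. In the second case, $R>0$ and $\overline\Omega\subset B(0,R_E)$.

The point $(s,\varphi)$ describes the line $\{\tau(\cdot,\varphi)=s\}$, and we set $\mathcal Rf(s,\varphi)=\int\delta(\tau-s)\,mf\,dx$. This is the line integral, divided by $\sqrt{s^2+R^2}$ in the fanbeam case. That factor does not affect any order below.

Data are given on a bounded, non-empty open set $\mathcal O\subset\mathbb R\times S^1$. Offsets $s_p$ and angles $\varphi_q$ are equidistant with widths $\delta_s$ and $\delta_\varphi\le C_0\delta_s$. A pair $(p,q)$ is *measured* if $[s_{p-1},s_{p+1}]\times\{\varphi_q\}\subset\mathcal O$. Let $V$ be the space of vectors indexed by measured pairs, with $\|g\|^2=\delta_s\delta_\varphi\sum|g_{pq}|^2$. Let $U\subset L^2(\mathbb R^2)$ be spanned by the pixels of width $\delta_x$ that meet $\Omega$, with centers $x_{ij}$.

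All widths are assumed to be small. Constants may depend on the geometry, $\Omega$, $\mathcal O$ and $C_0$.

**Definition 3.1** ([2]). With $w_\eta(t)=\max(0,\eta-|t|)$, the *pixel-driven transform* $\mathbf R\colon U\to V$ and its adjoint are
$$[\mathbf Ru]_{pq}=\frac{\delta_x^2}{\delta_s^2}\sum_{i,j}w_{\delta_s}\bigl(\tau(x_{ij},\varphi_q)-s_p\bigr)\,m(x_{ij},\varphi_q)\,u_{ij},$$
$$[\mathbf R^*g]_{ij}=\frac{\delta_\varphi}{\delta_s}\sum_{p,q}w_{\delta_s}\bigl(\tau(x_{ij},\varphi_q)-s_p\bigr)\,m(x_{ij},\varphi_q)\,g_{pq}.$$

We use two conditions, which correspond to each other under the exchange of points and lines.

- **(C1)** Every point of $\overline\Omega$ lies on a line of $\mathcal O$.
- **(C2)** Every line of $\overline{\mathcal O}$ meets $\Omega$. Moreover, either distinct points of $\overline{\mathcal O}$ describe distinct lines, or the geometry is parallel, $\mathcal O\subset\mathbb R\times{]0,\pi[}$ and $\pi/\delta_\varphi\in\mathbb N$.

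For the unit disk in parallel geometry, (C1) holds for limited-angle data ${]-1,1[}\times\mathcal A$ with any open interval $\mathcal A$. It also holds for interior data ${]-r,r[}\times S^1$ with any $r>0$.

### 3.2. Sums of kinks

Write $t_+=\max(0,t)$. Because
$$w_\eta(t)=(t+\eta)_+-2t_++(t-\eta)_+,\tag{3.1}$$
both $\mathbf Ru$ and $\mathbf R^*g$ are samples of sums of functions with kinks along curves. We treat both at once.

**Definition 3.2.** Let $W\subset\mathbb R^2$ be an open disk and $h\le1$. Consider finitely many real smooth functions $\Phi_j,b_j$ on $W$, and put $r_{jk}=\min_\pm\|\Phi_j\pm\Phi_k\|_{C^5(W)}$. The family is *$h$-regular* if the following hold with fixed constants.

- **(R1)** The $\Phi_j,b_j$ are bounded in $C^8(W)$, and the $b_j$ are supported in a fixed compact set $W_0\subset W$.
- **(R2)** $|\nabla\Phi_j|\ge c$ on $W$.
- **(R3)** $|\Phi_j|+|\Phi_k|+|\det(\nabla\Phi_j,\nabla\Phi_k)|\ge c\,r_{jk}$ on $W$.
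- **(R4)** $\#\{k\ne j:r_{jk}\le t\}\le C(t/h)^2$ for all $j$ and $t>0$.
- **(R5)** $\int_{\{\Phi_j=0\}}b_j^2\,d\mathcal H^1\ge c$.

We call $\psi$ a *wavelet* if $\psi=\kappa^{(4)}$ for a smooth $\kappa$ supported in $[-1,1]$. The following lemma is proved in Appendix A.

**Lemma 3.3.** *Assume (R1)–(R3). Let $\psi$ be a fixed wavelet, let $A$ be bounded in $C^4$ and supported in $W_0$, and let $0<\eta\le1$. Let $F$ be continuous, affine on $t\ge\eta$ and on $t\le-\eta$, with $|F(t)|\le|t|+\eta$. Then*
$$\Bigl|\int A\,F(\Phi_k)\,\psi(\Phi_j/\eta)\,dy\Bigr|\le C\eta^2(1+r_{jk}/\eta)^{-3}.$$

Condition (R4) implies
$$\sum_{k\ne j}(1+r_{jk}/\eta)^{-3}\le C(\eta/h)^2.\tag{3.2}$$
Apply Lemma 3.3 with $F$ a multiple of $\eta\psi(\cdot/\eta)$. For amplitudes $A_j$ as in the lemma, Schur's test then gives
$$\Bigl\|\sum_jz_jA_j\psi(\Phi_j/\eta)\Bigr\|\le C\eta^{1/2}(1+\eta/h)|z|.\tag{3.3}$$

**Lemma 3.4.** *There is $c_1\in{]0,1]}$ with the following property. Let the family be $h$-regular, $0<\eta\le c_1h$, and $G=\sum_jz_jb_jF(\Phi_j)$ with $F(t)=t_+$ or $F=w_\eta$. Then*
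$$\|G\|\ge c\eta^{3/2}|z|,\qquad\|\hat G\|_{L^2(|\zeta|>\lambda)}\le C\lambda^{-3/2}|z|\quad\text{for }\lambda\ge1/h.\tag{3.4}$$

*Proof.* Write $F=\eta F_1(\cdot/\eta)$. Since $F_1$ is not a polynomial on ${]-1,1[}$, there is a wavelet $\psi$ with $\int F_1\psi=1$. Put $\Psi=\sum_jz_jb_j\psi(\Phi_j/\eta)$. By the coarea formula, the diagonal terms of $\langle G,\Psi\rangle$ are
$$\eta^2|z_j|^2\Bigl(\int_{\{\Phi_j=0\}}\frac{b_j^2}{|\nabla\Phi_j|}\,d\mathcal H^1+O(\eta)\Bigr).$$
By Lemma 3.3 and (3.2), the other terms contribute at most $C\eta^2(\eta/h)^2|z|^2$. For small $c_1$, (R5) thus gives $|\langle G,\Psi\rangle|\ge c\eta^2|z|^2$. Together with (3.3), this is the first estimate.

For the second estimate, (R4) shows that $r_{jk}\ge ch$ for $j\ne k$. For small $c_1$, the shifted families $(\Phi_j\pm\eta)_j$ therefore still satisfy (R1)–(R4). By (3.1), it suffices to treat $F(t)=t_+$ using only these four conditions.

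Choose $\rho\in C_c^\infty({]-1,1[})$ with integral $1$ and vanishing moments of orders $1,\dots,5$. Set $F_0=\rho*t_+$ and $\psi(t)=\frac12F_0(2t)-F_0(t)$. Then $\psi$ is supported in $[-1,1]$, and $\psi''=2\rho(2\,\cdot)-\rho$ has vanishing moments up to order $5$. Hence $\psi$ and its derivatives are wavelets. Telescoping gives
$$t_+=F_0(t)+\sum_{l\ge0}2^{-l}\psi(2^lt),$$
and we split $G=\tilde G+\sum_lG_l$ accordingly.

There are at most $Ch^{-2}$ indices, so $\|\tilde G\|_{H^3}\le Ch^{-1}|z|$. Differentiating and applying (3.3) gives
$$\|G_l\|_{H^n}\le C\,2^{l(n-3/2)}(1+2^{-l}/h)|z|,\qquad n=0,\dots,3.$$
Using $n=3$ for $2^l\le\lambda$ and $n=0$ otherwise, we obtain for $\lambda\ge1/h$ that
$$\|\hat G\|_{L^2(|\zeta|>\lambda)}\le C\bigl(\lambda^{-3}(h^{-1}+\lambda^{3/2}+\lambda^{1/2}h^{-1})+\lambda^{-3/2}\bigr)|z|\le C\lambda^{-3/2}|z|.\qquad∎$$

Next, we pass to samples. Let $\nu$ be a locally finite sum of positive point masses, and write $\|\cdot\|_\nu$ for the $L^2(\nu)$ norm. A *$\delta$-square* is a half-open axis-parallel square of side $\delta$. We say that $\nu$ has *resolution $\delta$ on* an open set $O$ if every $\delta$-square has mass at most $C\delta^2$, and every $\delta$-square in $O$ has mass at least $c\delta^2$, with fixed constants.

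**Lemma 3.5.** *Let $\nu$ have resolution $\delta$ on $O$ and let $\delta\le\eta\le1$. Let $G$ be continuous with $\|G\|\le E$ and $\|\hat G\|_{L^2(|\zeta|>\lambda)}\le E(\lambda\eta)^{-3/2}$ for $\lambda\ge1/\eta$. Then $\|G\|_\nu\le CE$. If all $\delta$-squares meeting $\operatorname{supp}G$ lie in $O$, then also*
$$\|G\|\le C\|G\|_\nu+C(\delta/\eta)E.$$

*Proof.* Dyadic summation gives $\|G\|_{H^s}\le C\eta^{-s}E$ for $s\in\{1,\frac54\}$. On the unit square, the Sobolev and Poincaré inequalities bound the oscillation of a function by the $H^{1/4}$ norm of its gradient. Scaling and summing over a partition into $\delta$-squares $\square$ yields
$$\sum_\square\delta^2(\operatorname{osc}_\square G)^2\le C\bigl(\delta^2\|G\|_{H^1}^2+\delta^{5/2}\|G\|^2_{H^{5/4}}\bigr)\le C(\delta/\eta)^2E^2.$$
Both claims follow by comparing $|G|$ with its infimum on each square. ∎

**Corollary 3.6.** *In the setting of Lemma 3.4, let $\nu$ have resolution $\delta$ on a fixed neighborhood of $W_0$. There is $c_2>0$ such that $\delta\le c_2\eta$ implies $\|G\|_\nu\ge c\eta^{3/2}|z|$.*

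*Proof.* By (3.4), Lemma 3.5 applies with $E=C\|G\|$. Absorb its last term and use (3.4) once more. ∎

### 3.3. The pixel-driven pseudoinverse

Under (C1), compactness provides a smooth cutoff $\chi(s,\varphi)$ with two properties. It is compactly supported in the lift of $\mathcal O$ to $\mathbb R\times{]-2\pi,2\pi[}$, and every point near $\overline\Omega$ lies on a line where $\chi=1$. The lift counts each measurement at most twice.

**Lemma 3.7.** *Assume (C1), and let $v_j$ be $\delta_x$-separated points within distance $2\delta_x$ of $\Omega$. Then $\Phi_j(s,\varphi)=\tau(v_j,\varphi)-s$ and $b_j(s,\varphi)=\chi(s,\varphi)m(v_j,\varphi)$ form a $\delta_x$-regular family.*

*Proof.* Conditions (R1), (R2) and (R5) are immediate from the construction.

The map $x\mapsto(\tau,\partial_\varphi\tau)$ is bi-Lipschitz near $\overline\Omega$, uniformly in $\varphi$. In parallel geometry it is a rotation. In fanbeam geometry it is inverted by
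$$\partial_\varphi\tau=R+\tau^2/R-RR_E\,m,\qquad x\cdot\vartheta^\perp=1/m-R_E,\qquad x\cdot\vartheta=\tau/(Rm).$$
Since $\partial_s(\Phi_j+\Phi_k)=-2$, it follows that $r_{jk}\asymp|v_j-v_k|$, which gives (R4). Finally, (R3) follows from
$$|\Phi_j|+|\Phi_k|\ge|\tau(v_j,\varphi)-\tau(v_k,\varphi)|,\qquad|\det(\nabla\Phi_j,\nabla\Phi_k)|=|\partial_\varphi\tau(v_j,\varphi)-\partial_\varphi\tau(v_k,\varphi)|.\qquad∎$$

**Theorem 3.8.** *In parallel and in fanbeam geometry, there is $c_0>0$ such that the following holds.*

1. *If (C1) holds and $\delta_s\le c_0\delta_x$, then $\mathbf R$ is injective and $\|\mathbf R^\dagger\|\asymp\delta_s^{1/2}\delta_x^{-1}$.*
2. *If (C2) holds and $\delta_x\le c_0\delta_\varphi$, then $\mathbf R$ is surjective and $\|\mathbf R^\dagger\|\asymp\delta_s^{-1/2}\delta_\varphi^{-2}$.*

*Proof of 1.* The measure $\nu=\delta_s\delta_\varphi\sum\delta_{(s_p,\varphi_q)}$ on the full grid has resolution $\delta=2\max(\delta_s,\delta_\varphi)$. Fix an integer $n$, independent of the widths, such that $\eta=n\delta_s$ satisfies $\delta\le c_2\eta$. Take $c_0\le c_1/n$.

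Form $G$ with $F=w_\eta$, the family of Lemma 3.7 for the pixel centers, and the pixel values as coefficients. Then $|z|=\|u\|/\delta_x$. The identity $w_\eta(t)=\sum_{|l|<n}(n-|l|)w_{\delta_s}(t-l\delta_s)$ shows that
$$G(s_p,\varphi_q)=\chi(s_p,\varphi_q)\frac{\delta_s^2}{\delta_x^2}\sum_{|l|<n}(n-|l|)[\mathbf Ru]_{p+l,q},$$
where only measured pairs occur on the support of $\chi$. By Corollary 3.6,
$$c\,\delta_s^{3/2}\delta_x^{-1}\|u\|\le\|G\|_\nu\le C\delta_s^2\delta_x^{-2}\|\mathbf Ru\|.$$

Conversely, let $u$ be the indicator of one pixel. Then $\mathbf Ru$ has at most two non-zero entries per angle, each at most $C\delta_x^2/\delta_s$. Hence
$$\|\mathbf Ru\|^2\le C\delta_x^2\delta_s^{-1}\|u\|^2.\tag{3.5}$$

*Proof of 2.* Extend $g\in V$ by zero. By (3.1) and summation by parts, $\mathbf R^*g$ consists of the values at the pixel centers of
$$H(x)=\sum_{p,q}z_{pq}\,m(x,\varphi_q)\bigl(\tau(x,\varphi_q)-s_p\bigr)_+,\qquad z_{pq}=\frac{\delta_\varphi}{\delta_s}(g_{p-1,q}-2g_{pq}+g_{p+1,q}).$$
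Only indices with $(s_p,\varphi_q)\in\mathcal O$ occur. Two applications of the discrete Poincaré inequality in $p$ give $|z|^2\ge c\,\delta_s\delta_\varphi\|g\|^2$.

The function $(\tau(\cdot,\varphi_q)-s_p)/m(\cdot,\varphi_q)$ is affine. Write it as $\ell_p\Phi_{pq}$ with $|\nabla\Phi_{pq}|=1$ and $\ell_p\asymp1$. By (C2), there is $\chi_\Omega\in C_c^\infty(\Omega)$ such that every line of $\overline{\mathcal O}$ meets $\{\chi_\Omega=1\}$. Then
$$\chi_\Omega H=\sum_{p,q}z_{pq}b_{pq}(\Phi_{pq})_+,\qquad b_{pq}=\ell_p\chi_\Omega\,m(\cdot,\varphi_q)^2.$$

This family is $\delta_\varphi$-regular. Conditions (R1), (R2) and (R5) are clear. Condition (R3) holds because an affine function is determined by its value and gradient at one point, and unit vectors satisfy $\min_\pm|e\pm e'|\le\sqrt2\,|\det(e,e')|$. For (R4), note that $r_{jk}$ is equivalent to a Riemannian distance on the surface of lines meeting $\overline W$. By the second part of (C2), our lines are $c\delta_\varphi$-separated on this surface.

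Apply Corollary 3.6 with $\eta=c_1\delta_\varphi$ and $\nu=\delta_x^2\sum\delta_{x_{ij}}$. For small $c_0$, this gives
$$\|\mathbf R^*g\|^2\ge c\,\delta_\varphi^3|z|^2\ge c\,\delta_s\delta_\varphi^4\|g\|^2.$$

For the converse, choose open intervals with $J\times I\subset\mathcal O$ and a non-zero $\psi\in C_c^\infty(J)$. Put $g_{pq}=\gamma_q\psi(s_p)$, where $\gamma_q$ takes the values $1,-3,3,-1$ at four consecutive angles in $I$ and vanishes otherwise. Then $\|g\|^2\asymp\delta_\varphi$. With $\psi_\delta$ the piecewise linear interpolant of $\psi$,
$$H(x)=\delta_\varphi\sum_q\gamma_q\,m(x,\varphi_q)\,\psi_\delta(\tau(x,\varphi_q)).$$

The four arguments of $\psi_\delta$ lie in an interval of length $C\delta_\varphi$. If this interval contains no knot $s_p$, the sum is a third difference of a smooth function and is $O(\delta_\varphi^3)$. Otherwise it contains boundedly many knots, at each of which the slope jumps by $O(\delta_s)$. This adds $O(\delta_s\delta_\varphi)$ to the sum. The pixels whose centers belong to the second case have total area at most $C\delta_\varphi/\delta_s$. Therefore,
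$$\|\mathbf R^*g\|^2\le C\delta_\varphi^2(\delta_\varphi^6+\delta_s\delta_\varphi^3)\le C\delta_s\delta_\varphi^4\|g\|^2.\qquad∎$$

**Corollary 3.9.** *Assume (C1). Let $\delta_x=1/N$, and keep the ratios $\delta_s/\delta_x\le c_0$ and $\delta_\varphi/\delta_s$ fixed. Then $\mathbf R$ has $O(N^2)$ rows and condition number $\|\mathbf R\|\,\|\mathbf R^\dagger\|\asymp N^{1/2}$.*

*Proof.* The entries are non-negative, with $\mathbf R1\le C$ and $\mathbf R^*1\le C$. Schur's test gives $\|\mathbf R\|\le C$. By (C1), $\mathbf R^*1\ge c$, so $\|\mathbf R\|\ge c$. Now apply Theorem 3.8. ∎

**Remark 3.10.** Complete, limited-angle and interior data thus have the same order of conditioning. Only the constants differ.

By (3.5), also $\|\mathbf R\|_{\mathrm{HS}}^2\|\mathbf R^\dagger\|^2\le CN^2$. For consistent data, each step of the randomized Kaczmarz method [20] therefore reduces the expected squared error by a factor $1-c/N^2$. Data simulated with $\mathbf R$ itself are inverted to any fixed relative accuracy in a number of sweeps independent of $N$, including the invisible edges. Such experiments give no evidence about the stability of the continuous problem.

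### 3.4. The ray-driven transform

The ray-driven method evaluates exact line integrals of $u\in U$. We use parallel coordinates and let $\nu$ be any measure concentrated in $\mathcal O$ with resolution $\delta$ on $\mathcal O$. This includes fanbeam and irregular sets of rays.

Put $\omega=\cos\varphi\sin\varphi$. From $\omega\,\partial_s^2\mathcal Ru=\mathcal R(\partial_1\partial_2u)$ and (2.6), we obtain
$$\omega\,\mathcal Ru(s,\varphi)=\sum_vz_v(v\cdot\vartheta-s)_+,\tag{3.6}$$
since both sides are continuous in $s$ and vanish for large $s$. We first record an approximation result.

**Lemma 3.11.** *Let $\delta\le h=\delta_x$ and $f\in C_c^5(\Omega)$. There is $f_h\in U$ with*
$$\|f_h-f\|_\infty+|z(f_h)|\le Ch\|f\|_{C^5},\qquad\|\omega\mathcal R(f_h-f)\|_\nu\le Ch^{5/2}\|f\|_{C^5}.$$

*Proof.* Let $\|f\|_{C^5}=1$, and take the values of $\tilde f=f-\frac{h^2}{24}\Delta f$ at the pixel centers as the pixel values of $f_h$. Then $|z_v|\le Ch^2$, and the first estimate follows.

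By Poisson summation, with $\operatorname{sinc}t=(\sin t)/t$,
$$\hat f_h(\xi)=\operatorname{sinc}\tfrac{h\xi_1}2\operatorname{sinc}\tfrac{h\xi_2}2\sum_{n\in\mathbb Z^2}\epsilon_n\hat{\tilde f}(\xi+2\pi n/h),\qquad|\epsilon_n|=\epsilon_0=1.$$
Here $\hat{\tilde f}=(1+h^2|\xi|^2/24)\hat f$ and $|\hat f|\le C(1+|\xi|)^{-5}$. Taylor expansion gives $|\hat f_h-\hat f|\le Ch^4$ for $|\xi|\le1/h$.

Let $G=\chi_0\,\omega\mathcal R(f_h-f)$, where $\chi_0\in C_c^\infty(\mathbb R^2)$ equals $1$ for $|\varphi|\le\pi$ and all relevant $s$. The family in (3.6), with amplitudes $\chi_0$, is $h$-regular by the proof of Lemma 3.7. Since $\chi_0\omega\mathcal Rf$ is bounded in $H^5$, (3.4) gives
$$\|\hat G\|_{L^2(|\zeta|>\lambda)}\le Ch\lambda^{-3/2}\qquad\text{for }\lambda\ge1/h.$$
By the Fourier slice theorem, the part of $G$ with $s$-frequency at most $1/h$ has norm at most $Ch^{7/2}$. Thus $\|G\|\le Ch^{5/2}$. Apply Lemma 3.5 with $\eta=h$ and $E=Ch^{5/2}$. ∎

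**Theorem 3.12.** *Assume (C1). There is $c_0\in{]0,1]}$ such that, for $\delta\le c_0\delta_x$ and all $u\in U$,*
$$\|u\|_\infty\le C\delta_x^{-1}|z(u)|\le C'\delta_x^{-5/2}\|\omega\mathcal Ru\|_\nu\le C'\delta_x^{-5/2}\|\mathcal Ru\|_\nu.\tag{3.7}$$
*If $\overline{\mathcal O}$ contains no line parallel to a coordinate axis, then the smallest singular value of $\mathcal R\colon U\to L^2(\nu)$ is $\delta_x^{5/2+o(1)}$.*

*Proof.* Multiply (3.6) by $\chi$. Apply Lemma 3.7 to the grid vertices and Corollary 3.6 with $\eta=c_1\delta_x$. This gives $\|\omega\mathcal Ru\|_\nu\ge c\delta_x^{3/2}|z(u)|$ and hence (3.7).

For the last statement, let $h=\delta_x$, $0<\epsilon<\frac15$ and $f=f_0(x)\cos(h^{-\epsilon}x_1)$ with a fixed non-zero $f_0\in C_c^\infty(\Omega)$. On $\mathcal O$ we have $|\sin\varphi|\ge|\omega|\ge c$. Integration by parts along the lines shows that $\mathcal Rf=O(h^M)$ on $\mathcal O$ for every $M$. Lemma 3.11 now gives $\|f_h\|\ge c$ and $\|\mathcal Rf_h\|_\nu\le C_\epsilon h^{5/2-5\epsilon}$ for small $h$. ∎

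## 4. Regularization by discretization

The preceding estimates show that the discrete problems can be solved without a penalty term. We begin with the pixel-driven method. Exact data are modeled by detectors with the hat-shaped profile of [2], that is,
$$[\mathbf Sf]_{pq}=\delta_s^{-2}\int w_{\delta_s}(\tau(x,\varphi_q)-s_p)\,m(x,\varphi_q)f(x)\,dx.$$
Let $f^\dagger$ be the function of minimal $L^2(\Omega)$ norm with $\mathcal Rf^\dagger=\mathcal Rf$ on $\mathcal O$.

**Theorem 4.1.** *Assume (C2) and $\delta_x\le c_0\delta_\varphi$. If $f\in L^2(\Omega)$ and $\|g-\mathbf Sf\|\le\varepsilon$, then*
$$\|\mathbf R^\dagger g-f^\dagger\|\le\operatorname{dist}(f^\dagger,\operatorname{ran}\mathbf R^*)+C\,\frac{\varepsilon+(\delta_x/\delta_s)\|f\|}{\delta_s^{1/2}\delta_\varphi^2}.$$
*In particular, $\mathbf R^\dagger g\to f^\dagger$ if $\delta_s\to0$, $\varepsilon=o(\delta_s^{1/2}\delta_\varphi^2)$ and $\delta_x=o(\delta_s^{3/2}\delta_\varphi^2)$.*

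*Proof.* For a measured pair, the integral defining $[\mathbf S(f-f^\dagger)]_{pq}$ is continuous in the angle and vanishes for almost all angles near $\varphi_q$. Hence $\mathbf Sf=\mathbf Sf^\dagger$.

Let $P$ be the orthogonal projection onto $U$. The kernel of $\mathbf S-\mathbf RP$ is bounded by $C\delta_x/\delta_s^2$ and supported where $|\tau-s_p|\le C\delta_s$. As in [2, Lemma 2.8], Schur's test gives $\|\mathbf S-\mathbf RP\|\le C\delta_x/\delta_s$. Since $\mathbf R^\dagger\mathbf RP$ is the orthogonal projection onto $\operatorname{ran}\mathbf R^*$, the estimate follows from Theorem 3.8.

For $v\in C_c^\infty(\mathcal O)$, applying $\mathbf R^*$ to the samples of $v$ gives Riemann sums that converge to $\mathcal R^*v$ in $L^2$. Here we use that $\partial\Omega$ has measure zero. As $f^\dagger$ lies in the closure of the functions $\mathcal R^*v$, the distance term tends to zero. ∎

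For the ray-driven method, a number of rays proportional to the number of pixels suffices.

**Theorem 4.2.** *Assume (C1) and $\delta\le c_0\delta_x$. Suppose that the data on $\mathcal O$ determine every continuous function supported in $\overline\Omega$, as is the case for untruncated limited-angle data. Let $f\in C_c^5(\Omega)$ and $\|g-\mathcal Rf\|_\nu=O(\delta_x^{5/2})$. Then the minimizers $u\in U$ of $\|\omega(\mathcal Ru-g)\|_\nu$ converge uniformly to $f$ as $\delta_x\to0$.*

*Proof.* Let $h=\delta_x$. By minimality and Lemma 3.11, both $\|\omega\mathcal R(u-f)\|_\nu$ and $\|\omega\mathcal R(u-f_h)\|_\nu$ are $O(h^{5/2})$. Then (3.7) and Lemma 3.11 give $|z(u)|\le Ch$.

By (2.6), $u(x)-u(x')$ is a signed sum of at most $C(|x-x'|+h)/h^2$ coefficients. Hence
$$|u(x)-u(x')|\le C(|x-x'|+h)^{1/2}.$$
By the Arzelà–Ascoli argument, every sequence of minimizers with $h\to0$ has a subsequence converging uniformly to a continuous $u_*$ supported in $\overline\Omega$. Along it, $\|\omega\mathcal R(u_*-f)\|_\nu\to0$. Continuity and the lower bound on $\nu$ imply $\mathcal Ru_*=\mathcal Rf$ on $\mathcal O$, so $u_*=f$. ∎

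## 5. Conclusion and outlook

One visible direction at each point makes a linear inverse problem polynomially conditioned on finite element spaces. In the plane, this persists for the fully discrete pixel-driven and ray-driven transforms, with sharp exponents. There is no conflict with severe ill-posedness, because the error of representing a general function on a mesh is polynomial as well.

Several questions remain open. The exponent in Theorem 2.6 is not optimized. The constant $c_0$ depends on the geometry and has not been computed, so Theorem 3.8 does not decide the common choice $\delta_s=\delta_x$. Condition (C2) excludes lines tangent to the image domain. For ray-driven data that include axis-parallel lines, (3.7) holds but need not be sharp. Finally, the conebeam bounds concern continuously sampled data, and we do not know whether $O(N^3)$ rays suffice for $N^3$ voxels.

## References

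[1] G. Alessandrini and S. Vessella, *Lipschitz stability for the inverse conductivity problem*, Adv. in Appl. Math. 35 (2005).

[2] K. Bredies and R. Huber, *Convergence analysis of pixel-driven Radon and fanbeam transforms*, SIAM J. Numer. Anal. 59 (2021); arXiv:2004.02027.

[3] M. Brion, *Points entiers dans les polyèdres convexes*, Ann. Sci. École Norm. Sup. 21 (1988).

[4] M. E. Davison, *The ill-conditioned nature of the limited angle tomography problem*, SIAM J. Appl. Math. 43 (1983).

[5] A. Greenleaf and G. Uhlmann, *Nonlocal inversion formulas for the X-ray transform*, Duke Math. J. 58 (1989).

[6] L. Hörmander, *The Analysis of Linear Partial Differential Operators III*, Springer, 1985.

[7] L. Hörmander, *The Analysis of Linear Partial Differential Operators IV*, Springer, 1985.

[8] R. Huber, *Convergence of ray- and pixel-driven discretization frameworks in the strong operator topology*, arXiv:2503.03069.

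[9] J. Ilmavirta, J. Lehtonen and M. Salo, *Geodesic X-ray tomography for piecewise constant functions on nontrapping manifolds*, arXiv:1702.07622.

[10] J. S. Jørgensen, E. Y. Sidky and X. Pan, *Quantifying admissible undersampling for sparsity-exploiting iterative image reconstruction in X-ray CT*, IEEE Trans. Med. Imaging 32 (2013); arXiv:1109.0629.

[11] V. Lebovici, *Reconstruction of piecewise constant functions from X-ray data*, arXiv:1901.01909.

[12] X. Liu, T. Mao and J. Xu, *Condition numbers and eigenvalue spectra of shallow networks on spheres*, arXiv:2511.02625.

[13] Y. Liu, T. Mao and J. Xu, *Geometry-dependent approximation and stability properties of shallow ReLU$^k$ networks on bounded Euclidean domains*, arXiv:2611.13952.

[14] A. K. Louis, *Incomplete data problems in X-ray computerized tomography I*, Numer. Math. 48 (1986).

[15] F. Natterer, *The Mathematics of Computerized Tomography*, SIAM, 2001.

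[16] F. L. Nazarov, *Local estimates for exponential polynomials and their applications to inequalities of the uncertainty principle type*, St. Petersburg Math. J. 5 (1994).

[17] E. T. Quinto, *Singularities of the X-ray transform and limited data tomography in $\mathbb R^2$ and $\mathbb R^3$*, SIAM J. Math. Anal. 24 (1993).

[18] L. Rondi, *A remark on a paper by Alessandrini and Vessella*, Adv. in Appl. Math. 36 (2006).

[19] E. Y. Sidky, J. S. Jørgensen and X. Pan, *Characterizing a discrete-to-discrete X-ray transform for iterative image reconstruction with limited angular-range scanning in CT*, IEEE Nuclear Science Symposium and Medical Imaging Conference, 2012.

[20] T. Strohmer and R. Vershynin, *A randomized Kaczmarz algorithm with exponential convergence*, J. Fourier Anal. Appl. 15 (2009).

## Appendix A. Proof of Lemma 3.3

Replacing $\Phi_k$ by $-\Phi_k$ and $F$ by $F(-\,\cdot)$ if necessary, we may assume that $r=r_{jk}=\|\Phi_j-\Phi_k\|_{C^5}$. Note that $r\le C$.

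By (R1) and (R2), the strip $\Sigma=\{y\in W_0:|\Phi_j(y)|\le\eta\}$ has area at most $C\eta$. On it, $|\Phi_k|\le\eta+r$. The integral is therefore at most $C\eta(\eta+r)$. With $c_*$ the constant in (R3), this proves the claim for $r\le8\eta/c_*$.

Now let $r>8\eta/c_*$ and put $t_0=c_*r/4>2\eta$. Choose a smooth $\beta$ supported in $[-1,1]$ with $\beta=1$ on $[-\frac12,\frac12]$. Split $F=F_1+F_2$ with $F_1=F\,\beta(\cdot/t_0)$. Any vector field $X$ with $X\Phi_j=1$ satisfies
$$\psi(\Phi_j/\eta)=\eta^4X^4[\kappa(\Phi_j/\eta)].\tag{A.1}$$
We integrate by parts, using a different field for each piece.

The function $F_2$ is smooth, with $|F_2^{(n)}(t)|\le Cr^{1-n}$ for $|t|\le\eta+r$ and $0\le n\le4$. Take $X=\nabla\Phi_j/|\nabla\Phi_j|^2$, which is bounded in $C^4$. Four integrations by parts in (A.1) bound the contribution of $F_2$ by $C\eta^4r^{-3}|\Sigma|\le C\eta^5r^{-3}$.

On the support of $A\,F_1(\Phi_k)\kappa(\Phi_j/\eta)$ we have $|\Phi_j|+|\Phi_k|\le3c_*r/8$. By (R3), the determinant
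$$J=\det(\nabla\Phi_j,\nabla\Phi_k)=\det\bigl(\nabla\Phi_j,\nabla(\Phi_k-\Phi_j)\bigr)$$
satisfies $|J|\ge c_*r/2$ near this set, while $\|J\|_{C^4}\le Cr$. Hence the field
$$X=J^{-1}(\partial_2\Phi_k\,\partial_1-\partial_1\Phi_k\,\partial_2)$$
and its derivatives up to order four are $O(1/r)$ there. It satisfies $X\Phi_j=1$ and $X\Phi_k=0$. No derivative thus falls on $F_1(\Phi_k)$ in the integrations by parts, which are justified by uniform smooth approximation of $F_1$. Since $|F_1|\le Cr$, its contribution is at most $C\eta^4r^{-4}\,r\,|\Sigma|\le C\eta^5r^{-3}$.

Both pieces are bounded by $C\eta^2(\eta/r)^3$, which proves the lemma. ∎
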